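\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[matrix,arrow]{xy}
\subjclass{20C20, 20C11}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\CE{{\mathcal E}} \def\CF{{\mathcal F}} \def\CL{{\mathcal L}}
\def\CO{{\mathcal O}} \def\CT{{\mathcal T}}
\def\OG{{\mathcal OG}} \def\OH{{\mathcal OH}}
\def\OP{{\mathcal OP}} \def\OQ{{\mathcal OQ}}
\def\Aut{\mathrm{Aut}} \def\Br{\mathrm{Br}} \def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}} \def\Id{\mathrm{Id}} \def\Ind{\mathrm{Ind}}
\def\Out{\mathrm{Out}} \def\Pic{\mathrm{Pic}} \def\Res{\mathrm{Res}}
\def\Tr{\mathrm{Tr}} \def\tr{\mathrm{tr}} \def\rk{\mathrm{rk}}
\def\foc{\mathfrak{foc}}
\def\ten{\otimes} \def\tenOP{\otimes_{\mathcal OP}}

\begin{document}

\title[Self-equivalences with endopermutation source]
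{On self-equivalences of blocks with endopermutation source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boltje, Kessar and Linckelmann proved that the Morita self-equivalences
of a block with endopermutation source form a finite group, which
modulo automorphisms of a source algebra embeds into a group determined
by the fusion system. We give a short proof, using neither Puig's
structure theorem for such equivalences nor the classification of
endopermutation modules. The embedding is obtained by restricting
bimodules to a defect group on one side only. The finiteness is obtained
from the linear independence of some explicit polynomials.
\end{abstract}

\maketitle

\section{Introduction}

We fix a prime $p$ and a complete local principal ideal domain $\CO$
whose residue field $k$ has characteristic $p$. The ring $\CO$ is either
equal to $k$ or of characteristic zero. Modules are finitely generated
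and $\CO$-free, $\ten$ stands for $\ten_\CO$, and $X\mid Y$ means that
$X$ is isomorphic to a direct summand of $Y$.

Let $G$ be a finite group, with $k$ large enough for its subgroups. Let
$B=\OG b$ be a block algebra with defect group $P$, and let $i$ be a
source idempotent, that is, a primitive idempotent of $B^P$ with
$\Br_P(i)\neq0$. We write $A=iBi$ for the source algebra and $\CF$ for
the fusion system on $P$ which it determines. The automorphisms of $A$
fixing the image of $P$ elementwise form a group $\Aut_P(A)$, whose
quotient by the conjugations with units of $A^P$ is $\Out_P(A)$. A
$(B,B)$-bimodule is \emph{invertible} if it induces a Morita
equivalence, and $\Pic(B)$ is the group of isomorphism classes of these
bimodules. The classes having an endopermutation, a linear, or a trivial
source as $\CO(G\times G)$-modules make up $\CE(B)$, $\CL(B)$, and
$\CT(B)$, respectively.

An $\OP$-module $V$ is an \emph{endopermutation module} if $\End_\CO(V)$
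has a $P$-stable basis. We recall from \cite{Dade} the facts which
underlie the definition of the Dade group $D_\CO(P)$. Its elements are
the indecomposable endopermutation $\OP$-modules with vertex $P$, up to
isomorphism. For two such modules, $V\ten W$ has up to isomorphism
exactly one indecomposable summand $V\cdot W$ with vertex $P$. This
product makes $D_\CO(P)$ an abelian group, with identity $\CO$ and with
$V^*$ inverse to $V$. For $Q\leq P$, the module $\Res^P_Q(V)$ has up to
isomorphism exactly one indecomposable summand $V_Q$ with vertex $Q$,
and $V_Q\in D_\CO(Q)$.

A subscript ${}_\theta$ indicates restriction along a homomorphism
$\theta$, and $\Delta\theta$ is the group of all pairs $(u,\theta(u))$,
identified with the domain of $\theta$. A module $V\in D_\CO(P)$ is
\emph{$\CF$-stable} if $V_Q\cong{}_\theta V_R$ for all isomorphisms
$\theta:Q\to R$ in $\CF$. These modules form a subgroup $D_\CO(P,\CF)$,
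with torsion subgroup $D^t_\CO(P,\CF)$. Those of rank one are the linear
characters which are trivial on the focal subgroup $\foc(\CF)$. Let
$\Aut(P,\CF)$ be the stabiliser of $\CF$ in $\Aut(P)$, and set
$\Out(P,\CF)=\Aut(P,\CF)/\Aut_\CF(P)$. We write the product in
$D_\CO(P,\CF)\rtimes\Out(P,\CF)$ as
\begin{equation}\label{product}
(V,\varphi)(W,\psi)=(V\cdot{}_\varphi W,\ \psi\circ\varphi)\ .
\end{equation}
(To compose automorphisms in the other order, replace $(V,\varphi)$ by
$(V,\varphi^{-1})$.) The purpose of this paper is to give a simpler
proof of the following result.

\begin{thm}[{Boltje, Kessar, Linckelmann \cite[Theorem 1.1]{BKL}}]
\label{main}
With the notation above, the following hold.
\begin{enumerate}
\item[{\rm (i)}]
For every invertible $(B,B)$-bimodule $M$ with endopermutation source
there are $V\in D_\CO(P,\CF)$ and $\varphi\in\Aut(P,\CF)$ such that
$$M\ \mid\ \OG i\tenOP\Ind^{P\times P}_{\Delta\varphi}(V)\tenOP i\OG\ .$$
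\item[{\rm (ii)}]
Assigning to $M$ the class of any such pair $(V,\varphi)$ defines a
group homomorphism $\Phi$. There is a commutative diagram with exact
rows, whose upward arrows are inclusions:
$$\xymatrix{
1\ar[r]&\Out_P(A)\ar[r]\ar@{=}[d]&\CE(B)\ar[r]^-{\Phi}
 &D_\CO(P,\CF)\rtimes\Out(P,\CF)\\
1\ar[r]&\Out_P(A)\ar[r]\ar@{=}[d]&\CL(B)\ar[r]^-{\Phi}\ar[u]
 &\Hom(P/\foc(\CF),\CO^\times)\rtimes\Out(P,\CF)\ar[u]\\
1\ar[r]&\Out_P(A)\ar[r]&\CT(B)\ar[r]^-{\Phi}\ar[u]&\Out(P,\CF)\ar[u]}$$
\item[{\rm (iii)}]
$\CE(B)$ is a finite group. If $\Phi(\CT(B))=\Out(P,\CF)$, then
$\Phi(\CE(B))$ is contained in $D^t_\CO(P,\CF)\rtimes\Out(P,\CF)$.
\end{enumerate}
\end{thm}

The proof is given in Section \ref{proofSection}. The original one takes
(i) from a theorem of Puig \cite[7.6]{PuigBook}, which is reproved in
\cite[Theorem 9.11.2]{LiBook}. It obtains (ii) by computing tensor
products and duals of induced bimodules, and (iii) from the
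classification of endopermutation modules. We work instead with the
$(\OP,B)$-bimodule $iM$. A single lemma on this bimodule, Lemma
\ref{compare}, shows that $\varphi$ preserves $\CF$, that $V$ is
$\CF$-stable, and that the pair is unique. The multiplicativity of
$\Phi$ then amounts to a substitution. In place of the classification we
use the next statement, which is proved by linear algebra in Section
\ref{rankSection}.

\begin{thm}\label{rank}
For any finite $p$-group $P$ and any positive integer $n$, only finitely
many elements of $D_\CO(P)$ have $\CO$-rank $n$.
\end{thm}

\begin{rem}\mbox{}

\smallskip\noindent{\bf (a)}
Comparing $A$ with $\End_\CO(V)\ten A$ is an idea of Puig
\cite[\S7]{PuigBook}, and bimodules of the form $V\ten A$ are used by
Linckelmann in \cite[\S4]{LiEndo}. Lemma \ref{compare} is a version of
this comparison which involves two pairs at once. Our determination of
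the kernel of $\Phi$ is the argument behind the criterion of Scott and
Puig for source algebras to be isomorphic; see \cite[4.1]{LiSplendid}.

\smallskip\noindent{\bf (b)}
What is new in Theorem \ref{rank} is the proof. Finiteness results for
endopermutation modules go back to Puig \cite{PuigFeit}. The closest
argument known to us is that of Carlson and Nakano
\cite[Theorem 2.4]{CN}, who treat endotrivial modules by means of an
open condition on a variety of modules. Like them, we look for a summand
of rank one in $V^*\ten W$. We detect it by a simple eigenvalue, and we
replace the geometry by the linear independence argument familiar from
Koornwinder's bound for systems of lines \cite{Ko}.

\smallskip\noindent{\bf (c)}
If $\CO$ is the ring of Witt vectors of an algebraically closed field,
then Eisele \cite{Ei} has shown, using varieties of lattices, that all
of $\Pic(B)$ is finite. For $\CO=k$ this is false in general. The proof
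below treats all coefficient rings in the same way.
\end{rem}

\section{Restricting bimodules with endopermutation source}

Apart from the Krull--Schmidt theorem and the elementary theory of
vertices and of the Brauer construction, we use the following textbook
facts about the block $B$; see \cite[Chapters 6 and 8]{LiBook} or
\cite{Th}.

\begin{enumerate}
\item[(B1)]
The bimodules $Bi$ and $iB$ induce a Morita equivalence between $A$ and
$B$, and $B\mid Bi\tenOP iB$ as $(B,B)$-bimodules.
\item[(B2)]
If $P'\leq G$ has order $|P|$ and $j$ is a primitive idempotent of
$B^{P'}$ with $\Br_{P'}(j)\neq0$, then there is $g\in G$ such that
${}^gP'=P$ and ${}^gj$ is conjugate to $i$ in $B^P$.
\item[(B3)]
For $Q\leq P$, the nonzero idempotent $\Br_Q(i)$ lies in a single block
algebra $kC_G(Q)e_Q$. By definition, the isomorphisms $Q\to R$ in $\CF$
are the maps $u\mapsto g^{-1}ug$ with ${}^g(R,e_R)=(Q,e_Q)$. They are
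composites of restrictions of $\CF$-automorphisms of $\CF$-centric
subgroups (Alperin's fusion theorem). If $Q$ is $\CF$-centric, for
instance $Q=P$, then $kC_G(Q)e_Q$ has only one simple module.
\end{enumerate}

We regard $(\OP,\OG)$-bimodules as $\CO(P\times G)$-modules, and we set
$$U=iB=i\OG\ .$$
For an $\OP$-module $V$ and a bimodule $Y$, the group $P$ acts
diagonally on the left of $V\ten Y$, while the right action is that on
$Y$. For an injective homomorphism $\varphi$ from $P$ to a finite group
$H$, the map $(u,h)\ten v\mapsto uv\ten\varphi(u)h^{-1}$ is an
isomorphism
\begin{equation}\label{induced}
\Ind^{P\times H}_{\Delta\varphi}(V)\cong V\ten{}_\varphi\OH\ .
\end{equation}
Taking $H=P$, we see that the bimodule in Theorem \ref{main}\,(i) is
$Bi\tenOP(V\ten{}_\varphi U)$.

Being a summand of $\OG$, the $\CO(P\times P)$-module $A$ has a stable
basis $\Omega$. Call an isomorphism $\theta$ between subgroups of $P$
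\emph{visible} if $\Delta\theta$ fixes an element of $\Omega$. The first
lemma is due to Puig \cite{PuigFusion}; we include its short proof.

\begin{lem}\label{visible}
The isomorphisms in $\CF$ are exactly the composites of visible
isomorphisms. Any $\theta\in\Aut_\CF(P)$ is visible and satisfies
${}_\theta U\cong U$.
\end{lem}

\begin{proof}
An isomorphism $\theta:Q\to R$ is visible if and only if the Brauer
quotient $A(\Delta\theta)$ is nonzero. This requires that $\Delta\theta$
fixes some $g\in G$, that is, $\theta(u)=g^{-1}ug$ for $u\in Q$. The
fixed points in $G$ then form the coset $C_G(Q)g$, whence
$$A(\Delta\theta)=\Br_Q(i)\,kC_G(Q)\,\Br_Q({}^gi)\,g\ .$$
If this is nonzero, then $e_Q={}^ge_R$, so $\theta$ is in $\CF$.
Conversely, let $\theta\in\Aut_\CF(Q)$ with $Q$ centric. Then $\Br_Q(i)$
and $\Br_Q({}^gi)$ are nonzero idempotents of an algebra with only one
simple module, so $A(\Delta\theta)\neq0$. Visibility passes to
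restrictions, and so (B3) gives the first statement. For $Q=P$ the two
idempotents are primitive, hence conjugate, and therefore $i$ and
${}^gi$ are conjugate in $B^P$. Left multiplication by $g$, and then by
a unit of $B^P$, gives ${}_\theta U\cong({}^gi)B\cong U$.
\end{proof}

For the rest of this section, $M$ is an invertible $(B,B)$-bimodule.
Left multiplication identifies $B$ with the endomorphism algebra of the
right $B$-module $M$, and hence it identifies
\begin{equation}\label{end}
A=\End_B(iM)\ .
\end{equation}
Here and below, $\End_B$ and $\Hom_B$ refer to right modules. Call an
$\CO(P\times G)$-module \emph{small} if it is projective relative to
$Q\times G$ for some $Q<P$. By the tensor identity for induction,
$V\ten Y$ is small whenever $Y$ is small or $V$ is projective relative
to a proper subgroup of $P$.

\begin{lem}\label{restrict}
The $\CO(P\times G)$-module $iM$ is indecomposable and not small. We
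have $M\mid Bi\tenOP iM$, and each vertex-source pair of $iM$ is a
vertex-source pair of $M$.
\end{lem}

\begin{proof}
By \eqref{end}, the endomorphism algebra of the bimodule $iM$ is the
local algebra $A^P$. Since $\Br_P(i)\neq0$, we have
$i\notin\Tr^P_Q(A^Q)$ for $Q<P$, so $iM$ is not small by Higman's
criterion. Tensoring (B1) with $M$ gives
$$M\ \mid\ Bi\tenOP iM\ \mid\ \Ind_{P\times G}^{G\times G}(iM)\ .$$
Also $iM\mid\Res^{G\times G}_{P\times G}(M)$. Thus a vertex-source pair
$(S,V)$ of $iM$ satisfies $M\mid\Ind_S^{G\times G}(V)$ and
$V\mid\Res_S^{G\times G}(M)$. As $V$ has vertex $S$, the last statement
follows.
\end{proof}

\begin{defi}
A \emph{type} of $M$ is a pair $(V,\varphi)\in D_\CO(P)\times\Aut(P)$
such that $iM\mid V\ten{}_\varphi U$.
\end{defi}

\begin{lem}\label{exist}
The bimodule $M$ has an endopermutation source if and only if it has a
type. Any type $(V,\varphi)$ gives a vertex-source pair
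$(\Delta\varphi,V)$ of $M$.
\end{lem}

\begin{proof}
Since $iM$ is not small, its vertices project onto $P$. If $(V,\varphi)$
is a type, then $iM\mid\Ind^{P\times G}_{\Delta\varphi}(V)$ by
\eqref{induced}. So $(\Delta\varphi,V)$ is a vertex-source pair of $iM$,
and hence of $M$.

Conversely, suppose that $M$ has an endopermutation source, and let
$(S,V)$ be a vertex-source pair of $iM$. Then $V\in D_\CO(S)$ by Lemma
\ref{restrict}. Let $Q$ be $S\cap(P\times1)$ or $S\cap(1\times G)$.
Since $M$ is projective on either side, its $\OQ$-summand $V_Q$ is
projective, so $Q=1$. Thus $S=\Delta\varphi$ for an injective
homomorphism $\varphi:P\to G$, and $iM\mid V\ten{}_\varphi\OG$ by
\eqref{induced}. Set $P'=\varphi(P)$. Multiplying by $b$ and decomposing
$b$ in $B^{P'}$, we get
$$iM\ \mid\ V\ten{}_\varphi(jB)$$
for a primitive idempotent $j$ of $B^{P'}$. If $\Br_{P'}(j)$ were zero,
then ${}_\varphi(jB)$ would be small, by Rosenberg's lemma and Higman's
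criterion, and so would $iM$. Hence (B2) provides an element $g$. Left
multiplication by $g$, and then by a unit of $B^P$, gives
${}_\varphi(jB)\cong{}_{\psi}U$, where $\psi(u)=g\varphi(u)g^{-1}$. So
$(V,\psi)$ is a type of $M$.
\end{proof}

\begin{lem}\label{compare}
Let $(V,\varphi)$ and $(W,\psi)$ be types of $M$, and let
$\theta:Q\to R$ be visible. Then $\psi\theta\varphi^{-1}$ is visible and
$V_Q\cong{}_\theta W_R$. Consequently:
\begin{enumerate}
\item[{\rm (i)}] $V\in D_\CO(P,\CF)$ and $\varphi\in\Aut(P,\CF)$;
\item[{\rm (ii)}] $V\cong W$ and $\psi\varphi^{-1}\in\Aut_\CF(P)$.
\end{enumerate}
\end{lem}

\begin{proof}
Using \eqref{end} for $M$ and for $B$, we have, as
$(\OP,\OP)$-bimodules,
$$A=\Hom_B(iM,iM)\ \mid\ \Hom_B(W\ten{}_\psi U,\ V\ten{}_\varphi U)
\cong\Hom_\CO(W,V)\ten{}_\varphi A_\psi\ .$$
Restrict to $\Delta\theta\cong Q$. The left side has a trivial summand,
because $\theta$ is visible. The right side becomes
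$\Hom_\CO({}_\theta W,V)\ten\CO\Omega$, with $u\in Q$ acting on $\Omega$
as $(\varphi(u),\psi\theta(u))$. Each orbit on $\Omega$ contributes a
module induced from a point stabiliser, and the trivial $\OQ$-module has
vertex $Q$. So $Q$ fixes a point of $\Omega$, and
$\CO\mid\Hom_\CO({}_\theta W,V)$. The first conclusion says that
$\psi\theta\varphi^{-1}$ is visible. The second says that
$V_Q\cdot({}_\theta W_R)^*$ is trivial in $D_\CO(Q)$.

For (i), take $(W,\psi)=(V,\varphi)$. By Lemma \ref{visible}, $V$ is
$\CF$-stable and $\varphi\CF\varphi^{-1}\subseteq\CF$, with equality
since $\CF$ is finite. For (ii), take $\theta=\Id_P$.
\end{proof}

\section{Endopermutation modules of a given rank}\label{rankSection}

In this section $P$ is any finite $p$-group, and $\bar k$ is an
algebraic closure of $k$.

\begin{lem}\label{eigen}
Let $V,W\in D_\CO(P)$, and let $T$ be an $\OP$-endomorphism of
$Y=\Hom_\CO(V,W)$. If the characteristic polynomial of $k\ten T$ has a
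simple root in $\bar k$, then $W\cong V\ten Z$ for an $\OP$-module $Z$
of rank one.
\end{lem}

\begin{proof}
The corresponding generalised eigenspace is a one-dimensional, hence
trivial, direct summand of the $\bar kP$-module $\bar k\ten Y$. So some
$P$-fixed linear form is nonzero on some $P$-fixed vector. Fixed points
commute with field extensions, so the same holds for $k\ten Y$, which
therefore has a trivial summand. Now
$\End_\CO(Y)\cong\End_\CO(V)^*\ten\End_\CO(W)$ has a $P$-stable basis,
so the map $\End_\OP(Y)\to\End_{kP}(k\ten Y)$ is surjective. By lifting
an idempotent we obtain a summand $Z$ of $Y$ of rank one. It has vertex
$P$, and thus $V^*\cdot W=Z$ in $D_\CO(P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
Up to isomorphism, there are finitely many $P$-sets with $n^2$ elements
and finitely many $\OP$-modules of rank one. So fix such a $P$-set $X$,
and let $V_1,\dots,V_r\in D_\CO(P)$ have rank $n$ and satisfy
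$\End_\CO(V_l)\cong\CO X$. Assume that no two of them differ by a tensor
factor of rank one. It suffices to bound $r$.

Identify every $V_l$ with $\CO^n$. Choose a basis
$s_l=(s_{l,x})_{x\in X}$ of $\End_\CO(V_l)$ with
${}^us_{l,x}=s_{l,ux}$ for $u\in P$. The dual basis $(s^*_{l,x})$ with
respect to the trace form is permuted in the same way. Since
$\CO\mid V_l\ten V_l^*$, the group $P$ fixes some $y\in X$, and
$c_l=s_{l,y}s^*_{l,y}$ is an $\OP$-endomorphism of $V_l$ of trace $1$.
For a family $t=(t_x)_{x\in X}$ of $n\times n$ matrices, consider the
linear operator
$$T_l(t):\ f\ \longmapsto\ \sum_{x\in X}t_x\,f\,c_l\,s^*_{l,x}$$
on $n\times n$ matrices. It depends linearly on $t$, and $T_l(s_m)$ is
an $\OP$-endomorphism of $\Hom_\CO(V_l,V_m)$. For $m\neq l$, its
reduction has no simple eigenvalue, by Lemma \ref{eigen}. For $m=l$, it
is the map $f\mapsto\tr(fc_l)\cdot1$, which is an idempotent of rank
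one. Indeed, $\sum_x s_{l,x}\,h\,s^*_{l,x}=\tr(h)\cdot1$ for any matrix
$h$: the sum is the same for all pairs of dual bases, and the formula is
clear for the matrix units.

For an operator $T$ on a $k$-vector space of dimension $n^2$, with
characteristic polynomial $\chi_T$, set
$$\delta(T)=\tr\bigl(T\,\chi_T'(T)\bigr)=\sum_\mu\mu\,\chi_T'(\mu)\ ,$$
where $\mu$ runs over the eigenvalues in $\bar k$, with multiplicities.
This is a homogeneous polynomial of degree $n^2$ in the entries of $T$.
It is $0$ if $T$ has no simple eigenvalue, and it is $1$ if $T$ is an
idempotent of rank one. Reducing all matrices to $k$, we obtain
homogeneous polynomials $F_l(t)=\delta(T_l(t))$ of degree $n^2$ in the
$n^4$ entries of $t$, such that
$$F_l(s_l)=1\ ,\qquad F_l(s_m)=0\quad\text{for }m\neq l\ .$$
So $F_1,\dots,F_r$ are linearly independent, and
$r\leq\binom{n^4+n^2-1}{n^2}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofSection}

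Let $M$ be an invertible bimodule with endopermutation source. By Lemma
\ref{exist} it has a type $(V,\varphi)$, and by Lemma \ref{restrict} we
have $M\mid Bi\tenOP(V\ten{}_\varphi U)$. Together with Lemma
\ref{compare}\,(i), this proves (i).

By Lemma \ref{compare}\,(ii), all types of $M$ have the same class in
$D_\CO(P,\CF)\rtimes\Out(P,\CF)$. Define $\Phi(M)$ to be this class. We
check that any pair $(V,\varphi)$ as in (i) represents it. For such a
pair we have $iM\mid A\tenOP(V\ten{}_\varphi U)$. Since $A$ is free over
$\OP$ on either side, each orbit of $P\times P$ on $\Omega$ spans a
bimodule $\OP\ten_{\OQ}{}_\theta\OP$ with $\theta:Q\to R$ visible. So
for one such $\theta$ we have
$$iM\ \mid\ \OP\ten_{\OQ}{}_\theta(V\ten{}_\varphi U)\ .$$
As $iM$ is not small, $Q=P$, and so $\theta\in\Aut_\CF(P)$. Then
${}_\theta V\cong V$, and $(V,\varphi\theta)$ is a type of $M$ in the
class of $(V,\varphi)$.

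Next let $M$ and $N$ have types $(V,\varphi)$ and $(W,\psi)$. Since
$U\ten_BN=iN$, we have
$$i(M\ten_BN)\ \mid\ V\ten{}_\varphi(iN)\ \mid\
(V\ten{}_\varphi W)\ten{}_{\psi\varphi}U\ .$$
The left side is indecomposable and not small, so it is a summand of
$Z\ten{}_{\psi\varphi}U$ for an indecomposable summand $Z$ of
$V\ten{}_\varphi W$ with vertex $P$. Thus \eqref{product} is a type of
$M\ten_BN$. Moreover, the inverse $M^*$ of $M$ has the dual of a source
of $M$ as a source. Hence $\CE(B)$ is a group and $\Phi$ is a
homomorphism.

By Lemma \ref{visible} and the indecomposability of $U$, the kernel of
$\Phi$ consists of the invertible bimodules $M$ such that $iM\cong U$ as
$(\OP,B)$-bimodules. For $\alpha\in\Aut_P(A)$, set
$M_\alpha=Bi\ten_AA_\alpha\ten_AiB$. By (B1), the map
$\alpha\mapsto M_\alpha$ is a homomorphism to $\Pic(B)$ whose kernel
consists of the inner automorphisms in $\Aut_P(A)$. These are the
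conjugations with units of $A^P$, so $\Out_P(A)$ embeds into $\Pic(B)$.
We have $iM_\alpha\cong{}_{\alpha^{-1}}U$, which is $U$ as an
$(\OP,B)$-bimodule. Conversely, let $f:U\to iM$ be an isomorphism of
$(\OP,B)$-bimodules. By \eqref{end} there is $\alpha\in\Aut_P(A)$ with
$f(ax)=\alpha(a)f(x)$ for $a\in A$ and $x\in U$. Then
$iM\cong{}_{\alpha^{-1}}U$ as $(A,B)$-bimodules, and
$M\cong Bi\ten_AiM\cong M_\alpha$. So the top row is exact. The first
component of $\Phi(M)$ is a source of $M$, by Lemma \ref{exist}. Hence
$\CL(B)$ and $\CT(B)$ are the inverse images under $\Phi$ of the
subgroups on the right of the two lower rows. This proves (ii).

Let again $(V,\varphi)$ be a type of $M$. By \eqref{end}, the projective
right $B$-module $iM$ is a direct sum of at most $\rk(A)$ indecomposable
projective modules. Since $V$ is a source of $iM$, we get
$$\rk(V)\leq\rk(iM)\leq\rk(A)\,\rk(B)\ .$$
By Theorem \ref{rank}, only finitely many pairs $(V,\varphi)$ occur. For
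each of them the bimodule in (i) has finitely many indecomposable
summands, up to isomorphism. Thus $\CE(B)$ is finite. Finally, suppose
that $\Phi(\CT(B))=\Out(P,\CF)$. If $(V,\varphi)$ lies in the finite
group $\Phi(\CE(B))$, then so does $(\CO,\varphi)$, and hence so does
$(V,\Id_P)=(V,\varphi)(\CO,\varphi)^{-1}$. Therefore $V$ has finite
order, which proves (iii). \qed

\end{document}
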